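# Lévy scaling and exact multiplicity laws in off-equilibrium fragmentation with Gaussian dissipation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the asymptotic fragment mass and multiplicity distributions of binary fragmentation with Gaussian inactivation, and prove the multiplicity scaling laws pointwise. No exponent depends on the width of the Gaussian, and the moments of the critical scaling function are analytic in this width. Between the two known scaling limits, δ = 1 and δ = 1/2, there is a continuous family of Lévy laws with δ = 1/(τ − 1), where 2 < τ < 3 is the exponent of the mass distribution.

Sequential break-up occurs in systems as different as parton jets, hot nuclei and polymers. A common description is the fragmentation-inactivation binary (FIB) model [1]. An active fragment of mass $k$ splits into $(j)+(k-j)$, $1\le j<k$, at the rate $F_{j,k-j}$, or becomes permanently inactive at the rate $I_k$. Fragments evolve independently, starting from one ancestor of mass $N$, until all are inactive. The observables are the mean number $n(k)$ of final fragments of mass $k$ and the distribution $P(m)$ of their total number $m$. We take

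$$F_{j,k-j}=[j(k-j)]^{\alpha},\qquad I_k=c\,k^{\beta}e^{-\zeta (k-1)^2/N^2},\qquad \zeta=\frac1{2\sigma^2},\tag{1}$$

with $c>0$ and $0<\sigma\le\infty$. The scale-invariant model is $\sigma=\infty$, and the Gaussian model of Botet and Płoszajczak [2] is $\beta=0$. Keeping $\beta$ free also covers every power-law normalization of the kernel.

The question is which scaling law

$$\langle m\rangle^{\delta}P(m)\to\Phi(z),\qquad z=\frac{m-\langle m\rangle}{\langle m\rangle^{\delta}},\tag{2}$$

holds as $N\to\infty$. The case $\delta=1$ is the Koba–Nielsen–Olesen (KNO) scaling [3], and $\delta=1/2$ is the Botet–Płoszajczak–Latora (BPL) scaling [4]. The numerical study [2] reached three conclusions. KNO scaling requires $\alpha=-1$. A power law $n(k)\sim k^{-\tau}$ goes with KNO scaling for $\tau\le2$ and with BPL scaling for $\tau>2$. The power law disappears below $\sigma\simeq0.5$. Equation (2) has since become a tool for analysing nuclear collision data [5].

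Exact results exist for related models. Mass distributions and the lack of self-averaging were obtained for cascades with a stopping probability [6]. For a sharp size cutoff, the multiplicity is Gaussian or oscillating according to the roots of a characteristic equation [7]. The work closest to ours concerns uniform splitting, $\alpha=0$. Drmota, Fuchs and Lee [8] found a non-Gaussian limit for a constant stopping probability. For a stopping probability $\sim2/k$ they found a Gaussian limit on the scale $\sqrt{N\ln N}$, which Janson [9] traced to rare large fragments. For $\alpha=-1$ without random inactivation, sharp mean values and central limit theorems are recent [10], as are limit laws for split trees with mass loss [11]. To our knowledge, neither the Lévy class found below nor the pointwise law (2) has been established for these cascades.

As in [2], we consider $\alpha\ge-1$. Put $a=2\alpha+1-\beta$, $w(z)=[z(1-z)]^\alpha$ and, for $\operatorname{Re}s>0$,

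$$\phi(s)=\int_0^1 w(z)\,[z^s+(1-z)^s-1]\,dz=\begin{cases}2B(s+\alpha+1,\alpha+1)-B(\alpha+1,\alpha+1),&\alpha>-1,\\ 2\psi(1)-2\psi(s),&\alpha=-1,\end{cases}\tag{3}$$

where $B$ and $\psi$ are the beta and digamma functions. On the positive axis $\phi$ is strictly decreasing, with $\phi(0^+)=\int w$ and $\phi(1)=0$.

We call the parameters *critical* if $a=0$ and $c<\int w$, and *shattering* if $a>0$. Set $c_0=c$ in the first case and $c_0=0$ in the second, and define

$$\phi(\gamma)=c_0,\quad 0<\gamma\le1,\qquad \nu=-\phi'(\gamma).\tag{4}$$

Thus $\gamma=1$ in the shattering phase. Let $\rho$ be the largest real part of a root $s\neq\gamma$ of $\phi(s)=c_0$, with $\rho=0$ if there is none in $\operatorname{Re}s>0$.

**Theorem.** *Let $N\to\infty$ with $\alpha,\beta,c,\sigma$ fixed.*

**(A)** *In both regimes, $\langle m\rangle\sim\mu A_1N^\gamma$ with $\mu,A_1>0$, and $A_1=1$ if $a>0$. Moreover $n(k)/\langle m\rangle\to n_\infty(k)$ for each $k$. Neither $\mu$ nor $n_\infty$ depends on $\sigma$, and*

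$$n_\infty(k)\sim\frac{c}{\mu\nu}\,k^{-\tau}\quad(k\to\infty),\qquad \tau=1+\gamma+a .$$

**(B)** *In the critical regime, $m/(\mu N^\gamma)$ converges in distribution, and with all moments, to a non-constant variable. Its moments $A_p(\zeta)$ are analytic in the strip $|\operatorname{Im}\zeta|<\pi/2$ and are determined by Eq. (15). The KNO law (2) holds with a continuous $\Phi$, uniformly on compact subsets of $z>-1$.*

**(C)** *In the shattering phase, let $\delta=\max\{1/2,\,1/(1+a)\}$ and assume $\rho<\delta$. This assumption always holds for $-1\le\alpha\le54$. Then*

$$b_NP(m)-\Phi\big((m-\langle m\rangle)/b_N\big)\to0$$

*uniformly for bounded values of the argument, where $\int e^{ixz}\Phi(z)\,dz=e^{\Psi(x)}$ and*

| Range | $b_N$ | $\Psi(x)$ |
|---|---|---|
| $0<a<1$ | $N^{1/(1+a)}$ | $(c/\nu)\,\Gamma(-1-a)\,(i\mu x)^{1+a}$ |
| $a=1$ | $\sqrt{N\ln N}$ | $-c\mu^2x^2/(4\nu)$ |
| $a>1$ | $\sqrt N$ | $-Sx^2/2$, with $S>0$ given by Eq. (18) |

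*For $0<a<1$, the variance of $m$ is of exact order $N^{2-a}$.*

In (B) the limit may also have an atom at $z=-1$. In (C), $b_N$ is asymptotically proportional to $\langle m\rangle^\delta$ unless $a=1$, so the statement is Eq. (2). The first row is a totally asymmetric Lévy law of index $\tau-1$.

We first solve the linear cascade equation, then find the limit distributions, and finally make the convergence pointwise.

The final state is unchanged if all rates of a fragment of mass $k$ are divided by $k^{2\alpha+1}$. We therefore use

$$f_{kj}=\frac{w(j/k)}{k},\qquad \lambda_k=\sum_{j<k}f_{kj},\qquad \iota_k=ck^{-a},\qquad \iota^N_k=\iota_ke^{-\zeta(k-1)^2/N^2}.$$

Constants $C$ may change from line to line but do not depend on $k$ or $N$. Quantities involving $N$ are considered for $k\le N$. Since $\alpha\geq-1$, we have $f_{kj}\le C/\min(j,k-j)$ and $\lambda_k\le C\ln(k+1)$. Define

$$(\mathcal Ah)_k=\sum_{j<k}f_{kj}(h_j+h_{k-j}-h_k),\qquad L=\iota-\mathcal A,\qquad L_N=\iota^N-\mathcal A .$$

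The equation $Lh=r$ is the recurrence

$$(\iota_k+\lambda_k)h_k=r_k+2\sum_{j<k}f_{kj}h_j .\tag{5}$$

Hence $R=L^{-1}$ and $R_N=L_N^{-1}$ have nonnegative entries, and $R\le R_N$. Induction in (5) also gives a *comparison principle*: if $U>0$ and $(LU)_k\ge|r_k|$ for all large $k$, then $|Rr|\le CU$.

Let $\omega=1$ if $a=0$, and $\omega=\min(a,1)$ if $a>0$. The ratio $k^{-p}\mathcal Ak^p$ is a Riemann sum for $\phi(p)$. For $0<p<1$, the integrand and its derivative are $O(z^{p-1})$ and $O(z^{p-2})$ near $0$, and symmetrically near $1$, so the error is $O(k^{-p})$. Also $\mathcal Ak=0$. Therefore

$$Lk^p=[c_0-\phi(p)+o(1)]\,k^p\quad(p>0),\qquad Lk^\gamma=O(k^{1-\omega}).\tag{6}$$

**Lemma 1.** *Let $p>0$, $p\ne\gamma$ and $\bar p=\max(p,\gamma)$.*

*(i) If $|r_k|\le k^p$, then $Rr$ and $R_Nr$ are $O(k^{\bar p})$. This also holds locally uniformly for complex $\zeta$ with $|\operatorname{Im}\zeta|<\pi/2$.*

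*(ii) If $p>\gamma$ and $r_k/k^p\to r_*$, then $(Rr)_k/k^p\to r_*/[c_0-\phi(p)]$.*

*Proof.* For $R$, use (6) and the comparison principle. Take a multiple of $U=k^p$ if $p>\gamma$. If $p<\gamma$, take a multiple of $U=k^\gamma-k^q/2$ with $\max(p,1-\omega)<q<\gamma$.

For $R_N$, put $\iota'=\operatorname{Re}\iota^N>0$. The recurrence gives $|R_Nr|\le(\iota'-\mathcal A)^{-1}k^p$. We have $\iota_k-\iota'_k\le C(k-1)^2/N^2$. Moreover $-\mathcal Ak^{\bar p+2}\ge C^{-1}(k-1)^2k^{\bar p}$, because the left side is positive for $k\ge2$ and $\phi(\bar p+2)<0$. So, for large $C'$,

$$(\iota'-\mathcal A)\big(Rk^p+C'N^{-2}k^{\bar p+2}\big)\ge k^p ,$$

which proves (i).

For (ii), subtract $r_*Lk^p/[c_0-\phi(p)]$ from $r$. For every $\epsilon>0$ the remainder is bounded by $\epsilon k^p+C_\epsilon$, and (i) applies. ∎

By (3), $|c_0-\phi(s)|$ is bounded below at large $|\operatorname{Im}s|$ in each strip $\epsilon\le\operatorname{Re}s\le2$. Also $\operatorname{Re}\phi(s)<\phi(\operatorname{Re}s)$ for non-real $s$. Hence $q_0:=\max(\rho,1-\omega)<\gamma$. The next lemma is a renewal theorem with a remainder. Transform methods are used for such estimates in [7,10]; here they must accommodate inactivation and a kernel that is not exactly solvable.

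**Lemma 2.** *There is a positive sequence $v_k\sim k^{-1-\gamma}$ with the following property. If $q_0<q<q'<\gamma$ and $|r_k|\le k^q$, then*

$$|(Rr)_k-\Lambda(r)k^\gamma|\le Ck^{q'},\qquad \Lambda(r)=\frac1\nu\sum_kv_kr_k,\tag{7}$$

*with $C$ independent of $r$.*

*Proof.* The adjoint of $L$ is $(L^*v)_j=(\iota_j+\lambda_j)v_j-2\sum_{k>j}f_{kj}v_k$. By symmetry, $\lambda_j=2\sum_{i<j}(1-i/j)f_{ji}$. Setting $k=j+i$, we get

$$j^{1+s}L^*j^{-1-s}=\iota_j-\frac1j\sum_{i\ge1}\Theta_s(i/j),$$

$$\Theta_s(y)=2y^\alpha\big[(1+y)^{-s-2\alpha-2}-(1-y)^{\alpha+1}\mathbf 1_{y<1}\big].$$

The bracket is smooth near $y=0$ and vanishes there. So $\Theta_s$ has total variation $O((1+|s|)^2)$ for $\epsilon\le\operatorname{Re}s\le2$. Its integral over $(0,\infty)$ is $\phi(s)$, by the beta integral for $\alpha>-1$ and by continuity for $\alpha=-1$. Thus

$$L^*j^{-1-s}=j^{-1-s}[c_0-\phi(s)+e_j(s)],\qquad |e_j(s)|\le C(1+|s|)^2j^{-\omega},\tag{8}$$

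with $e_j$ analytic.

Put $v^\pm_j=j^{-1-\gamma}(1\pm j^{-\omega/2})$. By (8), $L^*v^-\le0\le L^*v^+$ for all $j$ beyond some $j_0\geq 2$. On this range, iterate the monotone map

$$v_j\mapsto\frac{2}{\iota_j+\lambda_j}\sum_{k>j}f_{kj}v_k,$$

starting from $v^-$. The iterates increase to a fixed point below $v^+$. The same formula extends it to smaller $j$. This gives $v>0$ with $L^*v=0$ and $v_j=j^{-1-\gamma}(1+O(j^{-\omega/2}))$.

Now let $h=Rr$, which is $O(k^\gamma)$, and let $H(s)=\sum h_kk^{-1-s}$. Summing $Lh=r$ against $k^{-1-s}$ for $\operatorname{Re}s>\gamma$ gives

$$[c_0-\phi(s)]H(s)=E(s):=\sum_k[r_k-h_ke_k(s)]\,k^{-1-s}.$$

The series $E$ is analytic for $\operatorname{Re}s>q$. So $H$ continues to the strip $q'\le\operatorname{Re}s\le2$, with polynomial growth and at most one pole, at $\gamma$, of residue $E(\gamma)/\nu$.

Next, sum $Lh=r$ against $v_k-k^{-1-\gamma}$. The sums converge absolutely, and (8) gives $E(\gamma)=\sum v_kr_k$. Therefore $g_k=h_k-\Lambda(r)k^\gamma$ has a Dirichlet series $G(s)=\sum g_kk^{-1-s}$ that is analytic and polynomially bounded in the strip. By (6), $Lg=O(k^q)$.

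Write $w=w_1+w_2$, with both parts symmetric and nonnegative, and with $w_1$ smooth and compactly supported in $(0,1)$. The transform $\tilde w_1(s)=\int w_1(z)z^sdz$ decays faster than any power on vertical lines. Mellin inversion and a shift of the contour give

$$\frac1k\sum_jw_1(j/k)g_j=\frac1{2\pi i}\int_{\operatorname{Re}s=q'}\tilde w_1(s)G(s)k^s\,ds=O(k^{q'}).$$

Consequently

$$(L'g)_k:=(\iota_k+\lambda_k)g_k-\frac2k\sum_{j<k}w_2(j/k)g_j=O(k^{q'}).$$

On the other hand,

$$k^{-q'}L'k^{q'}\to c_0+\int w_1-\int w_2(z)\,[z^{q'}+(1-z)^{q'}-1]\,dz .$$

This limit is positive if $w_2$ is supported close enough to the endpoints. The comparison principle for $L'$ then gives $g=O(k^{q'})$. All bounds were uniform in $r$. ∎

We turn to the mean values and the mass distribution. Let $m_k$ be the multiplicity generated by a fragment of mass $k$. Its mean is $M^N=R_N\iota^N$, and for $\sigma=\infty$ it is $M=R\iota$. Lemma 2 gives, for every $\theta>q_0$,

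$$M_k=\mu k^\gamma+O(k^\theta),\qquad \mu=\frac1\nu\sum_kv_k\iota_k>0.\tag{9}$$

Furthermore,

$$M^N-M=R_N[(\iota-\iota^N)(M-1)]\ge0.\tag{10}$$

The mass distribution is $n(l)=\iota_l^N(R_N\mathbf 1_l)_N$, where $\mathbf 1_l$ is the indicator of $k=l$.

Suppose $a>0$. By Lemma 1, the right side of (10) is $O(k^{3-\omega}/N^2)=O(k^{1-\omega})$. The same bound holds for $(R_N-R)\mathbf 1_l=R_N(\iota-\iota^N)R\mathbf 1_l$. Lemma 2 then proves (A) in the shattering phase, with

$$n_\infty(l)=\frac{\iota_lv_l}{\mu\nu}.\tag{11}$$

Two further estimates hold in both regimes. First, the variance $V_k$ of $m_k$ satisfies

$$V=R_N\Big[\sum_jf_{kj}(M^N_j+M^N_{k-j}-M^N_k)^2+\iota^N_k(M^N_k-1)^2\Big]\ge e^{-\zeta}R[\iota(M-1)^2].\tag{12}$$

Second, there are $u_0,C_1>0$ such that

$$\langle e^{um_k}\rangle-1\le C_1uk^\gamma\qquad\text{for }0\le uk^\gamma\le u_0.\tag{13}$$

Indeed, the left side $Y_k$ obeys $(L_NY)_k=\iota^N_k(e^u-1)+\sum_jf_{kj}Y_jY_{k-j}$. If (13) holds below $k$, Lemma 1 gives $Y_k\le Cuk^\gamma+CC_1^2u^2k^{2\gamma}$. The induction closes with $C_1=2C$ and $u_0$ small.

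Now consider the critical regime. The moments $Q_p(k)=\langle m_k^p\rangle$ satisfy

$$(L_NQ_p)_k=\iota^N_k+\sum_{q=1}^{p-1}\binom pq\sum_jf_{kj}Q_q(j)Q_{p-q}(k-j).\tag{14}$$

For $x,y>0$,

$$\sum_jf_{kj}j^x(k-j)^y\sim B(x+\alpha+1,y+\alpha+1)\,k^{x+y}.$$

Equation (14) defines $Q_p$ as an analytic function of $\zeta$ in the strip $|\operatorname{Im}\zeta|<\pi/2$. By Lemma 1(i) and induction on $p$, the functions $Q_p(N)/(\mu N^\gamma)^p$ are locally uniformly bounded there.

Expand $Q_p(k)=\sum_lQ_{p,l}(k)(\zeta/N^2)^l$ near $\zeta=0$. The coefficients do not depend on $N$, and $Q_{1,0}=M$. For every other pair $(p,l)$, Eq. (14) expresses $LQ_{p,l}$ through earlier coefficients, and $p\gamma+2l>\gamma$. Lemma 1(ii) gives inductively $Q_{p,l}(k)/k^{p\gamma+2l}\to\mu^pA_{p,l}$, where $A_{1,0}=1$ and

$$\begin{aligned}[c-\phi(p\gamma+2l)]A_{p,l}={}&-c\sum_{i=1}^l\frac{(-1)^i}{i!}A_{p,l-i}+\sum_{q=1}^{p-1}\binom pq\sum_{i=0}^lA_{q,i}A_{p-q,l-i}\\&\times B\big(q\gamma+2i+\alpha+1,\ (p-q)\gamma+2(l-i)+\alpha+1\big).\end{aligned}\tag{15}$$

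By Montel's theorem, $Q_p(N)/(\mu N^\gamma)^p$ has analytic subsequential limits. They all have the Taylor coefficients $A_{p,l}$. The sequence therefore converges throughout the strip to one analytic function $A_p(\zeta)$.

For real $\zeta\geq0$, (13) shows that these moments determine a distribution, so convergence in distribution follows. Equation (10) gives $A_1\ge1$. Equation (12) and Lemma 1(ii) give $V_k\ge C^{-1}k^{2\gamma}$ for large $k$, so the limit is not constant. The same expansion applied to the source $\mathbf 1_l$ gives $(R_N\mathbf 1_l)_N/N^\gamma\to A_1v_l/\nu$, and hence (11) again. This proves (A), and (B) apart from its pointwise statement.

In the shattering phase, we first check the condition on $\rho$.

**Lemma 3.** *If $a>0$ and $-1\le\alpha\le54$, then $\rho<1/2$.*

*Proof.* By conjugation symmetry it suffices to exclude roots $s=x+iy$ with $1/2\le x<1$ and $y>0$. For $X>1/2$, the series for $\psi$ gives

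$$0<\operatorname{Im}\psi(X+iy)\le y\psi'(X)\le\frac y{X-1/2},\qquad \operatorname{Re}\psi(X+iy)-\psi(X)\ge\frac12\ln\Big(1+\frac{y^2}{X^2}\Big).$$

The first inequality holds for every $X>0$, which settles $\alpha=-1$. Otherwise put $\ell=\alpha+1$. By (3), a root requires

$$J:=\int_\ell^{2\ell}[\psi(s+u)-\psi(1+u)]\,du\in2\pi i\,\mathbb Z ,$$

so $\operatorname{Re}J=0$ and $\operatorname{Im}J\ge2\pi$.

If $\ell\le4$, then $\operatorname{Im}J\le\sum_{j=0}^3\arg(s+\ell+j)<2\pi$, a contradiction.

If $4\le\ell\le55$, then $\operatorname{Im}J\le y\ln2$ forces $y^2>82$. Since $\psi(1+u)-\psi(x+u)\le1/(2u)$,

$$2\operatorname{Re}J\ge\int_\ell^{2\ell}\frac{82\,du}{(u+1)^2+82}-\ln2\ge\frac{41\ell}{(\ell+1)^2+82}-\ln2 .$$

The quadratic inequality $41\ell>0.7[(\ell+1)^2+82]$ holds at $\ell=4$ and $\ell=55$, hence between them. So $\operatorname{Re}J>0$, again a contradiction. ∎

We now find the limit distribution in (C). The characteristic function $\chi_k=\langle e^{itm_k}\rangle$ solves

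$$\sum_jf_{kj}(\chi_j\chi_{k-j}-\chi_k)+\iota_k^N(e^{it}-\chi_k)=0.\tag{16}$$

We compare it with an approximate solution, a device used for Gaussian limits by Pittel [12]. For later use, we start from a mass $K\to\infty$ and allow any $N\ge K$. Put $t=x/b_K$ with $x$ fixed, and $X=k/K$.

Since $1-\omega<\delta$ and $\rho<\delta$, we can fix $\theta\in(q_0,\delta)$. By (9),

$$\Delta_{kj}:=M_j+M_{k-j}-M_k=O(k^\theta).$$

With $\mathcal E(y)=e^{iy}-1-iy$, define

$$r_k=\sum_jf_{kj}\,\mathcal E(t\Delta_{kj})+\iota_k\,\mathcal E\big(t(1-M_k)\big),\qquad h=Rr,\qquad \tilde\chi_k=e^{itM_k+h_k}.$$

The subtracted linear terms in $r_k$ sum to zero, because $LM=\iota$. Also $\operatorname{Re}r\le0$, so $|\tilde\chi_k|\le1$.

Let $a'=\min(a,1/2)$. Choose $p\in(1,1/\delta)$ close to $1/\delta$, and then $q,q'$, so that

$$\max\{\theta,\ 1-\theta,\ 1-a'\delta,\ p\theta,\ p-a\}<q<q'<p\delta<1 .$$

This is possible because $p(1-\delta)<1/\delta-1\le a$. Since $|\mathcal E(y)|\le2|y|^p$ for $1\le p\le2$, we have $|r_k|\le CK^{-p\delta}k^q$. With $\eta=p\delta-q'>0$, Lemma 2 yields

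$$h_k=\Lambda(r)\,k+O(K^{-\eta}X^{q'}).\tag{17}$$

We claim that $K\Lambda(r)\to\Psi(x)$. For $a>1$, this follows by dominated convergence, with

$$S=\frac1\nu\sum_kv_k\Big[\sum_jf_{kj}\Delta_{kj}^2+\iota_k(M_k-1)^2\Big].\tag{18}$$

The series converges because $2\theta<1$, and it is positive because $M_2>1$.

For $a\le1$, the splitting terms contribute $O(Kb_K^{-p'})$ for any $p'\in[1,2]$ with $p'\theta<1$. This tends to zero if we take $p'>1+a$ when $a<1$, and $p'=2$ when $a=1$. Only the inactivation terms remain.

For $a<1$, set $k=b_Ky$. These terms form a Riemann sum, dominated by $Cy^{-2-a}\min(y,y^2)$, with the limit

$$\frac c\nu\int_0^\infty\frac{e^{-i\mu xy}-1+i\mu xy}{y^{2+a}}\,dy=\frac c\nu\,\Gamma(-1-a)(i\mu x)^{1+a}.$$

For $a=1$, discard $k>b_K$ and replace $\mathcal E(y)$ by $-y^2/2$ in the rest. Each step costs $O(K/b_K^2)=o(1)$. What remains is asymptotic to $-(c\mu^2/2\nu)Kt^2\ln b_K$, which tends to $-c\mu^2x^2/(4\nu)$. This proves the claim.

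It follows from (17) that $h_K\to\Psi(x)$ and that, for $k\le K$,

$$|h_k|\le CX^{q'},\qquad|h_j+h_{k-j}-h_k|\le CK^{-\eta}X^{q'}.$$

Let $D_k$ be the left side of (16) with $\tilde\chi$ in place of $\chi$. Replacing $\iota^N$ by $\iota$ changes it by $O(k^{-a}X^2)$. After this replacement, factor out $\tilde\chi_k$ and subtract $r_k-(Lh)_k=0$. Each resulting term is a rate times an expression $e^{iy+z}-e^{iy}-z$, with $y$ real and $z$ bounded. Such an expression is $O\big(|z|\min(1,|y|)+|z|^2\big)$. Hence

$$\begin{aligned}|D_k|&\le C\lambda_kK^{-\eta}X^{q'}\big(|t|k^\theta+X^{q'}\big)+Ck^{-a}X^{q'}\big[\min(1,|t|k)+X^{q'}\big]\\&\le CK^{-\eta}(\ln K)\,X^{q'+\theta}+Cb_K^{-a'}X^{q'}.\end{aligned}$$

In the second line we used $|t|k^\theta\le CX^\theta$, and bounded the square bracket by $C(k/b_K)^{a'}$.

Both $\chi$ and $\tilde\chi$ lie in the unit disc. Subtracting their equations therefore gives $L_N|\chi-\tilde\chi|\le|D|$. Since $q'<1<q'+\theta$, Lemma 1 gives

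$$|\chi_K-\tilde\chi_K|\le CK^{-\eta}\ln K+CK^{1-q'-a'\delta}\to0 .$$

Finally, $M_K^N-M_K=O(K^{1-\omega})=o(b_K)$. Thus

$$\big\langle e^{ix(m_K-\langle m_K\rangle)/b_K}\big\rangle\to e^{\Psi(x)}.\tag{19}$$

This holds along every sequence $N\ge K$, and locally uniformly in $x$ by Lévy's continuity theorem.

For $a<1$ we have $2\theta<2/(1+a)<2-a$. So (12) and Lemma 1 bound $V_N$ above and below by multiples of $N^{2-a}$.

Convergence in distribution does not by itself imply the pointwise law (2). The missing step is a smoothness estimate, which leads to an analogue of the local limit theorem for branching processes [13]. Set $b_K=K^\gamma$ in the critical regime.

**Lemma 4.** *Under the assumptions of (B) or (C), for each $\epsilon_0>0$,*

$$|P(m+1)-P(m)|\le Cb_N^{-2}\qquad\text{for }m\ge\epsilon_0N^\gamma .$$

*Proof.* We bound the generating function on a contour that leaves the unit disc. Since $c_0<\int w$, there are $\epsilon\in(0,1/2)$ and constants $c_1,c_2$ such that, for large $k$,

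$$\iota_k\le c_1<c_2\le\sum_{\epsilon k<j<(1-\epsilon)k}f_{kj}.\tag{20}$$

For $0<|t|\le\pi$, define the real number $K=K(t)\geq K_0$ by $b_K=\max(x_0/|t|,\,b_{K_0})$. We claim that, for suitable $x_0>0$, large $K_0$ and small $d>0$,

$$|\chi_k(t)|\le1-2d\qquad\text{for }\epsilon K<k\le\min(K,N).\tag{21}$$

Suppose first that $K>K_0$. In the shattering phase, take $x_0=1$. Then $|t|b_k\in[\epsilon,1]$, and (21) follows from (19), since $\operatorname{Re}\Psi<0$ away from zero. In the critical regime, an independent copy $m'_k$ gives

$$|\chi_k|^2=\langle\cos t(m_k-m_k')\rangle\le1-t^2V_k+Ct^4k^{4\gamma}.$$

As $V_k\ge C^{-1}k^{2\gamma}$, a small $x_0$ suffices.

If $K=K_0$, then $|t|$ is bounded away from zero and $2\le k\le K_0$. Both $m_k=1$ and $m_k=2$ have probabilities bounded below uniformly in $N$. So (21) holds after decreasing $d$. We also arrange that $(1-d)c_2>c_1$ and that (20) holds for $k\ge K_0$.

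Put $u(t)=\xi K(t)^{-\gamma}$ with $\xi>0$ small, $u(0)=0$, and $y_k=|\langle e^{(u+it)m_k}\rangle|$. By (13),

$$y_k\le|\chi_k(t)|+C_1\xi(k/K)^\gamma\qquad(k\le K).$$

Thus $y_k\le1-d$ for $\epsilon K<k\le K$, provided $C_1\xi\le d$.

We extend this bound to $K<k\le N$ by induction. At most one daughter has mass at most $\epsilon K$. The cascade equation and (20) give

$$(\lambda_k+\iota_k^N)(y_k-1+d)\le c_1(2\xi+d)+2C_1\xi\sum_{j\le\epsilon K}f_{kj}(j/K)^\gamma-d(1-d)c_2 .$$

The sum is bounded, because $f_{kj}\le C/j$ in its range. The right side is therefore negative for small $\xi$, and the induction closes. In all cases $y_N\le2$.

Apply Cauchy's formula to the polynomial $(1-z)\sum_mP(m)z^m$ on the contour $z=e^{u(t)+it}$, $|t|\le\pi$. For each choice of $b_K$, the function $u$ is Lipschitz. Hence

$$|P(m+1)-P(m)|\le C\int_0^\pi t\,e^{-mu(t)}\,dt .$$

The range $t\le x_0/b_N$ contributes $O(b_N^{-2})$. On the rest, $K\le N$. Since $b_K/K^\gamma$ is non-increasing,

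$$mu(t)\ge\epsilon_0\xi(N/K)^\gamma\ge\epsilon_0\xi\, b_N/b_K\ge C^{-1}b_Nt .$$

This range also contributes $O(b_N^{-2})$. ∎

Regard $b_NP(m)$ as a function of $(m-\langle m\rangle)/b_N$ and interpolate it linearly. By Lemma 4, these functions are uniformly Lipschitz on the compact sets specified in the theorem. They are nonnegative with integral at most one, so they are also uniformly bounded there. By the Arzelà–Ascoli theorem, every subsequence has a further subsequence converging locally uniformly. Its limit must be the continuous density of the limit distribution already found. This completes the proof of the theorem. ∎

We can now compare with Ref. [2]. Within the range of the theorem, the multiplicity law and the mass distribution are related by

$$\delta=\begin{cases}1,&1<\tau<2,\\ 1/(\tau-1),&2<\tau<3,\\ 1/2,&\tau>3,\end{cases}\tag{22}$$

with a logarithmic correction at $\tau=3$. So $\tau>2$ does not imply BPL scaling, even in the scale-invariant model. Below $\tau=3$, the fluctuations are dominated by a few inactivated fragments of mass of order $N^{1/(\tau-1)}$. At $\alpha=0$, $a=1$, $c=2$, the limiting variance $c\mu^2/(2\nu)$ equals $2\mu^2$, the same expression as in the neighbouring model of Refs. [8,9].

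KNO scaling occurs for every $\alpha\ge-1$, on the line $\beta=2\alpha+1$ with $c<\int w$. The value $\alpha=-1$ is distinguished because $\int w=\infty$, so that every $c$ is allowed. Outside the critical and shattering regimes, the multiplicity does not grow as a power of $N$. If $a<0$, then $P(1)=\iota^N_N/(\iota_N^N+\lambda_N)\to1$. If $a=0$ and $c\ge\int w$, then $\langle m\rangle=N^{o(1)}$, because raising $c$ only prunes the cascade and $\gamma\to0$ as $c\uparrow\int w$.

For the rates exactly as printed in [2], that is $\beta=0$, the results are as follows for every $\sigma$.

| $\alpha$ | Multiplicity | $\tau$ |
|---|---|---|
| $-1\le\alpha<-1/2$ | $P(1)\to1$ | none |
| $\alpha=-1/2$, $c<\pi$ | KNO | $1+\gamma$ |
| $-1/2<\alpha<0$ | Lévy, $\delta=1/(2\alpha+2)$ | $2\alpha+3$ |
| $\alpha=0$ | Gaussian, scale $\sqrt{N\ln N}$ | $3$ |
| $0<\alpha\le54$ | BPL, Gaussian | $2\alpha+3$ |

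The exponents $\tau=1.8$ and $2.8$ reported in [2] for $\alpha=-1$ and $+1$ thus cannot be asymptotic values for these rates. With the gluon normalization $dz/[z(1-z)]$, which is $\alpha=\beta=-1$, Eq. (4) becomes $\psi(\tau-1)=\psi(1)-c/2$. For $c=1$ this gives $\tau\simeq1.75$, close to the first reported value. We do not know which normalization was simulated.

For no $\beta$, however, does $\gamma$ or $\tau$ change with $\sigma$. In the critical regime, the normalized second factorial cumulant obeys

$$\gamma_2=\frac{\langle m(m-1)\rangle-\langle m\rangle^2}{\langle m\rangle^2}\to\frac{A_2}{A_1^2}-1>0,$$

and this limit is real-analytic for all $\sigma>0$. Within the family (1), a change near $\sigma\simeq0.5$ can therefore only be a crossover.

The Lévy class also matters for data analysis, where $\delta$ is often identified through $\operatorname{Var}m\propto\langle m\rangle^{2\delta}$ [5]. For $2<\tau<3$, this procedure returns $2-\tau/2$. That is strictly larger than the exponent $1/(\tau-1)$ which collapses the distributions, because rare events dominate the variance.

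In conclusion, the FIB process with Gaussian dissipation has the exponents of its scale-invariant counterpart at every fixed width. The width enters only the critical scaling function and the amplitude $A_1$, through moments that are analytic in $\sigma$. The KNO and BPL limits are joined by Lévy laws, and Eq. (22) fixes the multiplicity exponent from the mass exponent alone. For $a>0$, our proof leaves open the fluctuations when $\rho\ge\delta$, which requires $\alpha>54$. There the oscillating behaviour found in [7] may be expected.

**References**

[1] R. Botet and M. Płoszajczak, Phys. Rev. Lett. **69**, 3696 (1992).

[2] R. Botet and M. Płoszajczak, *Universal features of the off-equilibrium fragmentation with the Gaussian dissipation*, cond-mat/9901304.

[3] Z. Koba, H. B. Nielsen and P. Olesen, Nucl. Phys. B **40**, 317 (1972).

[4] R. Botet, M. Płoszajczak and V. Latora, Phys. Rev. Lett. **78**, 4593 (1997).

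[5] R. Botet and M. Płoszajczak, cond-mat/0004003; R. Botet *et al.*, nucl-ex/0101012.

[6] P. L. Krapivsky, I. Grosse and E. Ben-Naim, cond-mat/9910281; P. L. Krapivsky, E. Ben-Naim and I. Grosse, cond-mat/0108547; K. Yamamoto and Y. Yamazaki, arXiv:1106.1506.

[7] D. S. Dean and S. N. Majumdar, J. Phys. A **35**, L501 (2002); S. Janson and R. Neininger, *The size of random fragmentation trees*, math/0609350.

[8] M. Drmota, M. Fuchs and Y.-W. Lee, *Limit laws for the number of groups formed by social animals under the extra clustering model*, Proceedings of AofA 2014.

[9] S. Janson, *Maximal clades in random binary search trees*, arXiv:1408.6337.

[10] D. Aldous and S. Janson, arXiv:2412.12319; A. Brandenberger, B. Chin and E. Mossel, arXiv:2505.24821; S. P. Svihla, arXiv:2611.00347.

[11] C. Holmgren, J. Ischebeck and S. Janson, *Fringe subtrees of split trees and fractional split trees*, arXiv:2603.21780.

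[12] B. Pittel, Ann. Appl. Probab. **9**, 1260 (1999).

[13] S. Dubuc and E. Seneta, Ann. Probab. **4**, 490 (1976).
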